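\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{The $d$-invariants of all Brieskorn spheres and the Stern--Brocot tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the $d$-invariant of an arbitrary Brieskorn sphere $\Sigma(p,q,r)$ as a max-plus product of matrices of size at most $p^2$, taken along the path to $q/r$ in the Stern--Brocot tree. For every $p$ we deduce a classification of the spheres with $d=0$ by finitely many matrices acting on finitely many seeds. This was known for $p=2$. We list the classification for $p=3$, give a closed formula for all values of $d$ when $p=2$, and show that for each $p$ the closure of the zero set has Hausdorff dimension less than one. Finally, every definite unimodular lattice is stably the plumbing lattice of a Brieskorn sphere, and computing $d$ is NP-hard when $p$ is part of the input.
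\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $d$-invariant of Ozsv\'ath and Szab\'o \cite{OS1} assigns an even integer to each oriented integral homology $3$-sphere, and it vanishes if the sphere bounds a smooth rational homology ball. It is therefore a basic obstruction in Kirby's problem of deciding which homology spheres bound homology balls \cite[Problem 4.2]{Kirby}. The standard test cases are the Brieskorn spheres $\Sigma(p,q,r)$, oriented as links of the singularities $x^p+y^q+z^r=0$.

For these manifolds $d$ is an invariant of the plumbing lattice \cite{OS2,Nem}, and any single value can be found by minimizing a counting function \cite{Nem,CK}. Closed formulae exist for special families \cite{BN,Tw,KS}. Lidman and Tweedy \cite{LT} proved that $d$ is unchanged by $r\mapsto r+pq$; see also \cite{SYZ}. Issa and McCoy \cite{IM} proved that $d>0$ unless the central decoration of the plumbing is $-1$.

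The closest earlier work is that of Harichurn, Khan, N\'emethi and Svoboda \cite{HKNS}, who determined the zero set for $p=2$. They showed that the fractions $q/r<1$ with $d(\Sigma(2,q,r))=0$ form the orbit of $1/3$ under a free monoid with three generators in $\mathrm{GL}(2,\Z)$, and that the remaining ones lie in explicit ``black'' intervals. They defer $p\ge3$ to future work, and they do not determine the nonzero values in general.

In this paper we treat every $p$. From \cite{HKNS} we take the idea of fixing $p$, following $q/r$ down the Stern--Brocot tree, and looking for black intervals and $d$-preserving matrices. The new ingredient is a way of cutting the plumbing lattice at \emph{every} node of the tree so that both halves have determinant at most $p^2$, however large $q$ and $r$ are. Only a bounded amount of information crosses such a cut. This is reminiscent of Raney's automata for multiplying a continued fraction by an integer \cite{Ra}.

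\subsection{Main Results}
Fix $p\ge2$. A pair $(q,r)$ of positive integers is \emph{admissible} if $p,q,r$ are pairwise coprime. We identify it with a column vector and with the fraction $q/r$, and we write $d(p,q,r)=d(\Sigma(p,q,r))$. If $q=1$ or $r=1$, the manifold is $S^3$ and $d=0$.

A \emph{word} is a product of the matrices $\sL=\mat1101$ and $\sR=\mat1011$. Every coprime positive pair equals $X_1\cdots X_n\binom11$ for a unique word $X_1\cdots X_n$, and we denote its prefixes by $T_i=X_1\cdots X_i$. For a word $T=\mat abcd$, the open interval $I_T=(b/d,\,a/c)$ contains exactly the fractions whose word begins with $T$. The max-plus product of matrices is $(A\odot B)_{ik}=\max_j(A_{ij}+B_{jk})$.

\begin{theorem}[A formula for $d$]\label{th:formula}
There are explicit matrices $W_{T,\sL},W_{T,\sR}$ and columns $W_T$, of size at most $p^2$ and depending only on $T$ modulo $2p$, such that for every admissible pair
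\[
4\,d(p,q,r)=W_{T_0,X_1}\odot W_{T_1,X_2}\odot\cdots\odot W_{T_{n-1},X_n}\odot W_{T_n}.
\]
In particular, $d(p,q,r)$ can be computed in time polynomial in $p$ and $\log qr$.
\end{theorem}

The entries are defined in Section \ref{ss:weights}. Our main result is the following extension of the classification in \cite{HKNS} to all $p$.

\begin{theorem}[Classification of the zero set]\label{th:class}
For every $p\ge 2$, an explicit terminating procedure produces finitely many words $B_i$ and finitely many pairs of words $(T_j,T_j')$, with $T_j$ a proper prefix of $T'_j$, which have the following properties.
\begin{enumerate}
\item[(i)] The intervals $I_{B_i}$ and $I_{T_j'}$ are disjoint and, with their endpoints, cover $(0,\infty)$.
\item[(ii)] We have $d>0$ for all admissible pairs in $I_{B_i}$.
\item[(iii)] The matrix $h_j=T_j'T_j^{-1}$ lies in $\Gamma(2p)$, maps $I_{T_j}$ onto $I_{T'_j}$, and preserves $d$ on $I_{T_j}$.
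\item[(iv)] Call the admissible endpoints in \textup{(i)} with $d=0$ \emph{seeds}. Then $d(p,q,r)=0$ if and only if $(q,r)$ is obtained from a seed by successively applying matrices $h_j$, each to a point of its interval $I_{T_j}$. The seed and the sequence of matrices are unique.
\end{enumerate}
\end{theorem}

\begin{theorem}[The zero set is thin]\label{th:thin}
For every $p$ there is $\theta<1$ such that only $O(X^{2\theta})$ admissible pairs with $q,r\le X$ have $d(p,q,r)=0$. The closure of the set of fractions $q/r$ with $d(p,q,r)=0$ has Hausdorff dimension at most $\theta$.
\end{theorem}

\begin{corollary}
For each fixed $p$, the spheres $\Sigma(p,q,r)$ that bound a rational homology ball have density zero, with a power saving.
\end{corollary}

For $p=2$, Theorem \ref{th:thin} also confirms the conjecture of \cite[\S2.3]{HKNS} that the maximal even intervals have total length $1$; see Remark \ref{rem:cantor}.

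For small $p$ the results become completely explicit. For $k\geq1$ put
\[
A_k=\sR\sL^{k-1}\sR=\begin{pmatrix}k&k-1\\k+1&k\end{pmatrix},\qquad
A_{-k}=\sL\sR^{k-1}\sL=\begin{pmatrix}k&k+1\\k-1&k\end{pmatrix}.
\]
Every pair of coprime odd positive integers is uniquely of the form $A_{k_1}\cdots A_{k_l}\binom11$. Match the first even term of $k_1,\dots,k_l$ with the second, the third with the fourth, and so on. Match a leftover even term with the end of the sequence. Each match encloses a \emph{block} $\omega$ of odd terms, possibly empty. Delete the first three terms of $\omega$ if it begins with $1,-1$ or with $-1,1$, and delete the first two terms otherwise. Repeat this as long as enough terms remain, and let $\nu(\omega)$ be the number of deletions.

\begin{theorem}[All values for $p=2$]\label{th:two}
We have $d(2,q,r)=2\sum_{\omega}\bigl(1+\nu(\omega)\bigr)$, where the sum runs over the blocks.
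\end{theorem}

Thus $d(2,q,r)=0$ exactly when all the $k_i$ are odd, which recovers the classification of \cite{HKNS}.

\begin{theorem}[The zero set for $p=3$]\label{th:three}
Let $q<r$. If $q/r\in(\frac13,\frac37)\cup(\frac23,\frac34)$, then $d(3,q,r)>0$. On four further intervals we have $d(3,q,r)=d(3,q',r')$, where
\[
(q',r')=\begin{cases}
(q,\ r-3q)&\text{on }(0,\frac13),\\
(7q-3r,\ 12q-5r)&\text{on }(\frac37,\frac12),\\
(2r-3q,\ 3r-4q)&\text{on }(\frac12,\frac23),\\
(4q-3r,\ 3q-2r)&\text{on }(\frac34,1).
\end{cases}
\]
Iterating these moves, and reordering the pair when necessary, always terminates. We have $d(3,q,r)=0$ if and only if the process ends at $(1,1)$ or $(1,2)$.
\end{theorem}

One would like a Euclid-type formula for $d$ in all three exponents at once. Unless $\mathrm P=\mathrm{NP}$, no such formula can be evaluated in polynomial time, so the polynomial in $p$ in Theorem \ref{th:formula} cannot be replaced by a polynomial in $\log p$.

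\begin{theorem}[Universality]\label{th:univ}\leavevmode
\begin{enumerate}
\item[(i)] Every positive definite unimodular lattice is stably equivalent to the sign-reversed plumbing lattice of some $\Sigma(p,q,r)$. The triple can be computed from a Gram matrix in polynomial time.
\item[(ii)] From any graph $G$ one can compute in polynomial time a triple with $d(p,q,r)=2\operatorname{maxcut}(G)$. Hence computing $d$ from the binary expansions of $p,q,r$ is NP-hard.
\end{enumerate}
\end{theorem}

We do not claim that deciding whether $d=0$ is NP-hard. By (i), it is at least as hard as recognizing the lattice $\Z^n$ from a Gram matrix \cite{Hu}. We also stress that for $p\ge4$ the data in Theorem \ref{th:class} are given by an algorithm and not by a list, and that the exponent $\theta$ in Theorem \ref{th:thin} depends on $p$.

\subsection{Paper Outline}
Section \ref{s:comb} introduces the combinatorial objects in the formula, and Section \ref{s:not} fixes notation for plumbing lattices. Theorem \ref{th:formula} is proved in Section \ref{s:dec}. Section \ref{s:black} gives two tests for black intervals, from which we deduce Theorems \ref{th:class} and \ref{th:thin} in Section \ref{s:main}. Section \ref{s:small} treats $p=2,3$, and Section \ref{s:univ} proves Theorem \ref{th:univ}. Worked examples are in Section \ref{s:ex}.

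\section{The Stern--Brocot polygon and its labelings}\label{s:comb}

\subsection{Chains}
Let $U,U'\in\Z^2$ be primitive vectors with $\delta=\det(U',U)>0$. A \emph{chain} from $U$ to $U'$ is a sequence $U=U_0,U_1,\dots,U_{t+1}=U'$ of integer vectors in the cone spanned by $U,U'$, with $\det(U_{j+1},U_j)=1$. Then $U_{j-1}+U_{j+1}=b_jU_j$ for some integers $b_j\geq 1$. The lattice of the chain has a basis $E_1,\dots,E_t$ with $|E_j|^2=b_j$, $E_j\cdot E_{j+1}=-1$ and all other products zero. It is positive definite of determinant $\delta$. There is a unique \emph{minimal} chain, in which all $b_j\ge2$. Every other chain arises from it by repeatedly inserting the sum of two neighbours \cite[\S\S2.5--2.6]{Fu}.

For $U=(a,c)$ put $\epsilon(U)=ac$. Given integers $x\equiv\epsilon(U)$ and $x'\equiv\epsilon(U')$ modulo $2$, let $\ell$ be the linear function with $\ell(U)=x$ and $\ell(U')=x'$. Using the minimal chain, define
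\begin{equation}\label{eq:Phi}
\Phi(U,U';x,x')=t-\min\Bigl\{\Bigl|\sum_{j=1}^t\bigl(x_j-\ell(U_j)\bigr)E_j\Bigr|^2\ :\ x_j\in\epsilon(U_j)+2\Z\Bigr\}.
\end{equation}
The vector in \eqref{eq:Phi} has integral product with every $E_j$, so $\Phi\in\frac1\delta\Z$. Up to normalization, $\Phi$ is a correction term of a lens space of order $\delta$. It can be computed in time polynomial in $\delta$ by dynamic programming along the chain.

\subsection{The polygon}
Let $(q,r)$ be admissible with word $X_1\cdots X_n$. Write $T_i=(w_i\,|\,u_i)$ in columns and put $v_i=u_i+w_i$. Thus $u_0=(0,1)$, $w_0=(1,0)$, $v_n=(q,r)$, and
\[
T_i\sL=(w_i\,|\,v_i),\qquad T_i\sR=(v_i\,|\,u_i).
\]
The triangles $(u_i,w_i,v_i)$, $0\le i\le n$, form a polygon. We call the $u_i$ its \emph{left} vertices and the $w_i$ its \emph{right} vertices. The apex $v_n$ counts as both. For $i<n$, the $i$-th triangle contributes the left \emph{side} $(u_i,v_i)$ if $X_{i+1}=\sL$, and the right side $(w_i,v_i)$ if $X_{i+1}=\sR$. The last triangle contributes both.

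For a vertex $z=(a,c)$, put $m(z)=a$ if $z$ is left and $m(z)=c$ if $z$ is right. Set
\[
g(z)=\gcd(m(z),p),\qquad
\hat z=\begin{cases}(a,pc)/g(z)&\text{if $z$ is left},\\ (c,pa)/g(z)&\text{if $z$ is right.}\end{cases}
\]
At the apex $g=1$, and we use the version of $m$ and $\hat z$ that belongs to the side in question. The vectors $\hat z$ are primitive, $\hat u_0=\hat w_0=(0,1)$, and every side $(z,z')$ satisfies
\begin{equation}\label{eq:side}
\det(\hat z',\hat z)=\frac{p}{g(z)g(z')}.
\end{equation}

\subsection{Labelings and weights}\label{ss:weights}
A \emph{labeling} assigns to each vertex $z=(a,c)$ a residue $\xi(z)\in\Z/2p$ with
\[
\xi(z)\equiv pac/g(z)\pmod{2g(z)}.
\]
Equivalently, $\xi(z)/g(z)$ is an integer congruent to $\epsilon(\hat z)$ modulo $2$. There are $p/g(z)$ choices at $z$, and $\xi(u_0)=\xi(w_0)=0$. Let $\|k\|$ be the distance from $k$ to $2p\Z$. We define the \emph{weights}
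\begin{align*}
&1-\tfrac1p\|\xi(v)-\xi(u)-\xi(w)\|^2&&\text{of a triangle }(u,w,v),\\
&\Phi\bigl(\hat z,\hat z';\,\xi(z)/g(z),\,\xi(z')/g(z')\bigr)&&\text{of a side }(z,z'),\\
&\Phi\bigl((0,1),(p,qr);\,0,\,\xi(v_n)\bigr)&&\text{of the apex.}
\end{align*}

\begin{lemma}\label{lem:per}
The weights are well defined and lie in $\frac1p\Z$. They and the allowed labels depend on the vertices only modulo $2p$.
\end{lemma}

\begin{proof}
The function $\Phi$ is unchanged when we add to $\ell$ twice an integral linear function $\lambda$. It is also unchanged when we apply an element of $\Gamma(2)$ to $U$ and $U'$. By \eqref{eq:side}, the choice $\lambda=g(z')\det(\hat z',\cdot)$ changes $\xi(z)$ by $2p$ and fixes $\xi(z')$. The same works with $z$ and $z'$ exchanged.

Two left sides that are congruent modulo $2p$ differ by some $\gamma\in\Gamma(2p)$. Their vectors $\hat z,\hat z'$ then differ by the conjugate of $\gamma$ by $\mathrm{diag}(1,p)$, which lies in $\Gamma(2)$. Right sides are symmetric. For the apex, use $\lambda(a,c)=a$ and the matrix $\sR^2$.
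\end{proof}

For a word $T=(w\,|\,u)$, let $S_T$ be the set of allowed pairs $(\xi(u),\xi(w))$. We call them \emph{states}; there are at most $p^2$. Let $s\in S_T$ and $s'\in S_{TX}$. If they agree at the common vertex of $T$ and $TX$, let $W_{T,X}(s,s')$ be the total weight of the triangle and the side contributed by the letter $X$. Otherwise put $W_{T,X}(s,s')=-\infty$. If $T\binom11$ is admissible, let $W_T(s)$ be the total weight of the last triangle, its two sides and the apex, maximized over the label of the apex.

\section{Notation for lattices and plumbing graphs}\label{s:not}

We reverse the signs of intersection forms, so all our lattices are positive definite. Two lattices are \emph{stably equivalent} if they become isomorphic after adding copies of $\Z$. A vector $x$ of a unimodular lattice $L$ is \emph{characteristic} if $x\cdot y\equiv|y|^2\pmod 2$ for all $y\in L$. Such vectors form one coset of $2L$. The number
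\[
d(L)=\tfrac14\max\{\rk L-|x|^2: x\text{ characteristic}\}
\]
depends only on the stable class of $L$. By Elkies \cite{El}, $d(L)\ge0$, with equality exactly when $L\cong\Z^{\rk L}$. If $L$ is the plumbing lattice of $\Sigma(p,q,r)$, then $d(p,q,r)=d(L)$ \cite{OS2,Nem}.

Choose three chains starting at $(0,1)$ and ending at $(p,qr)$, $(q,pr)$ and $(r,pq)$. Let $(\omega_i,n_i)$, $i=1,2,3$, be their penultimate vectors. Join the last vertex of each chain lattice to a central vertex of norm $e$, where
\begin{equation}\label{eq:e}
e\,pqr=1+\omega_1qr+\omega_2pr+\omega_3pq.
\end{equation}
For minimal chains this is the usual graph of $\Sigma(p,q,r)$; see \cite[\S3.3]{HKNS}. Other chains give blow-ups of it, which have stably equivalent lattices. We call the graph $\Gamma$ and its lattice $L$. Since $qn_2-\omega_2pr=1$, equation \eqref{eq:e} gives
\begin{equation}\label{eq:e2}
e\,pr=\omega_1r+n_2+\omega_3p.
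\end{equation}

We regard the coefficients of $x\in L$ as a function $x(U)$ on the three chains. This function vanishes at $(0,1)$ and takes the central coefficient at all three ends. At a vertex of a leg,
\[
x\cdot E_j=b_jx(U_j)-x(U_{j-1})-x(U_{j+1}),
\]
which is zero if the function is linear on these three vectors.

\begin{lemma}\label{lem:wu}
A vector $x\in L$ is characteristic if and only if $x(U)\equiv\epsilon(U)\pmod2$ for all $U$.
\end{lemma}

\begin{proof}
It suffices to show that $x(U)=\epsilon(U)$ is characteristic. For primitive $U=(a,c)$ we have $\epsilon(U)\equiv1+a+c$. Hence $x\cdot E_j\equiv b_j$ on the legs. At the centre we need $e\,pqr-\sum\omega_in_i\equiv e$. If $pqr$ is odd, each $\omega_i+n_i$ is odd, so each $\omega_in_i$ is even. Otherwise we may assume by symmetry that $q$ is even. Then $n_1,\omega_2,n_3$ are odd, and \eqref{eq:e2} gives $e\equiv\sum\omega_in_i$.
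\end{proof}

\section{An orthogonal decomposition and the proof of Theorem \ref{th:formula}}\label{s:dec}

From now on, the $q$-leg of $\Gamma$ is the concatenation of the minimal chains from $\hat z$ to $\hat z'$ over the left sides $(z,z')$. The $r$-leg is built in the same way from the right sides, and the $p$-leg is minimal. Geometrically, this is Jung's method of resolving a cyclic cover through an embedded resolution of its branch curve.

Each $v_i$ marks a vertex $E_{v_i}$ of $\Gamma$, and $v_n$ marks the centre. The unmarked vertices span mutually orthogonal chain lattices, which we call \emph{pieces}: one for each side, and the $p$-leg. For $x\in L$ put $\xi_x(z)=g(z)\,x(\hat z)$.

\begin{lemma}\label{lem:orth}
There are pairwise orthogonal vectors $f_0,\dots,f_n\in L$ of norm $p$, orthogonal to all pieces, such that $x\cdot f_i=\xi_x(v_i)-\xi_x(u_i)-\xi_x(w_i)$ for all $x\in L$.
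\end{lemma}

\begin{proof}
Define $y_z\in L$ by $x\cdot y_z=\xi_x(z)$, so that $y_{u_0}=y_{w_0}=0$. Put $f_i=y_{v_i}-y_{u_i}-y_{w_i}$. These vectors are orthogonal to the pieces. We claim that for $z=(a,c)$ and $z'=(a',c')$,
\begin{equation}\label{eq:gram}
y_z\cdot y_{z'}=p\min(ac',a'c).
\end{equation}
By symmetry we may assume that $z\ne u_0$ is left. Let $y$ be the function whose value at $(\alpha,\beta)$ is
\[
ra\alpha,\qquad \min(a\beta,\,pc\alpha),\qquad pa\alpha
\]
on the $p$-, $q$- and $r$-chain, respectively. It vanishes at $(0,1)$ and equals $apr$ at the three ends, so $y\in L$.

Suppose $z\ne v_n$. Then $y$ is linear around every leg vertex except $E_z$. The two linear functions in the minimum differ by $g(z)\det(\hat z,\cdot)$, so $y\cdot E_z=g(z)$. The product of $y$ with the centre is $a(e\,pr-\omega_1r-n_2-\omega_3p)$, which is zero by \eqref{eq:e2}. If instead $z=v_n$, then $y$ is linear on each chain, and its product with the centre is $1$ by \eqref{eq:e}. In both cases $y=y_z$. Evaluating $\xi_y(z')$ gives \eqref{eq:gram}.

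The right side of \eqref{eq:gram} is linear in $z$ on each side of the ray through $z'$. For $j<i$, the ray through $v_j$ misses the interior of the cone spanned by $u_i$ and $w_i$. Hence $f_i\cdot y_{v_j}=0$, and so $f_i\cdot f_j=0$. Finally, $|f_i|^2=f_i\cdot y_{v_i}=p\det(w_i,u_i)=p$ by \eqref{eq:gram}.
\end{proof}

\begin{proposition}\label{prop:sum}
The number $4d(p,q,r)$ is the maximum, over all labelings, of the total weight of the triangles, the sides and the apex.
\end{proposition}

\begin{proof}
By counting ranks, the $f_i$ and the pieces span $L\otimes\R$. Writing $x_C$ for the projection of $x$ to a piece $C$, we get
\begin{equation}\label{eq:dec}
\rk L-|x|^2=\sum_{i=0}^n\Bigl(1-\frac{(x\cdot f_i)^2}{p}\Bigr)+\sum_C\bigl(\rk C-|x_C|^2\bigr).
\end{equation}
Here $x_C=\sum_j(x(U_j)-\ell(U_j))E_j$, where $\ell$ is the linear function that agrees with $x$ at both ends of the chain of $C$. Indeed, this vector has the same products with the $E_j\in C$ as $x$.

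If $x$ is characteristic, then $\xi_x$ reduces to a labeling by Lemma \ref{lem:wu}, and each term of \eqref{eq:dec} is at most the corresponding weight. Conversely, take any labeling. Lift $\xi(v_0),\xi(v_1),\dots$ successively to integers such that $|\xi(v_i)-\xi(u_i)-\xi(w_i)|\le p$. Then choose the coefficients on each piece to attain the minimum in \eqref{eq:Phi}. This gives a characteristic vector for which every term equals its weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
The max-plus product is the maximum in Proposition \ref{prop:sum}, and its factors depend only on the prefixes modulo $2p$ by Lemma \ref{lem:per}. The word consists of $O(\log qr)$ runs of equal letters. Along a run the factors repeat with period $2p$, so their product can be computed by repeated squaring.
\end{proof}

For a word $T=X_1\cdots X_i$, define a function on $S_T$ by
\[
D_T=W_{T_0,X_1}\odot\cdots\odot W_{T_{i-1},X_i},
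\]
with $D_T=0$ for the empty word. Its values lie in $\frac1p\Z$. If $(q,r)=T\binom{q_1}{r_1}$ with $q_1,r_1>0$, then Theorem \ref{th:formula} reads
\begin{equation}\label{eq:cut}
4d(p,q,r)=\max_{s\in S_T}\bigl(D_T(s)+F(s)\bigr),
\end{equation}
where $F$ depends only on $(q_1,r_1)$ and on $T$ modulo $2p$.

\section{Black intervals (via sublattices of small determinant)}\label{s:black}

Let $T=T_i=(w\,|\,u)$. Call a vertex of $\Gamma$ \emph{outer} if it is marked by one of $v_0,\dots,v_{i-1}$, or if it lies in the piece of one of the first $i$ sides. Let $N\subset L$ be spanned by the other vertices. Let $M=N^\perp$, and let $\pi$ be the orthogonal projection to $M\otimes\R$. By counting ranks, this space is spanned by $f_0,\dots,f_{i-1}$ and the $i$ outer pieces. So the proof of Proposition \ref{prop:sum} gives
\begin{equation}\label{eq:D}
D_T(s)=\max\{\rk M-|\pi x|^2: x\text{ characteristic with state }s\}.
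\end{equation}
It also gives $F(s)\ge\rk N-|x-\pi x|^2$ for every such $x$.

\begin{lemma}\label{lem:det}
We have $\det M=\det N=p^2/(g(u)g(w))$.
\end{lemma}

\begin{proof}
Since $L$ is unimodular, $\det M=\det N$, and the projections of the outer vertices form a basis of the dual lattice $M^*$. The product $E_{v_j}\cdot f_l$ is $0$ for $l<j$ and $g(v_j)$ for $l=j$. With \eqref{eq:side} this gives
\[
\det M^*=\prod_{j<i}\frac{g(v_j)^2}{p}\cdot\prod_{(z,z')}\frac p{g(z)g(z')}=\frac{g(u)g(w)}{p^2}.
\]
Here the second product runs over the first $i$ sides, and we used $g(u_0)=g(w_0)=p$.
\end{proof}

\begin{lemma}\label{lem:CB}
A primitive sublattice $M\subset\Z^\rho$ contains at least $\rk M-\det M+1$ of the standard basis vectors.
\end{lemma}

\begin{proof}
Write a basis of $M$ as the rows of a matrix. By the Cauchy--Binet formula, at most $\det M$ of its maximal minors are nonzero. Fix one of them, and row reduce over $\mathbb Q$ so that the corresponding submatrix is the identity. Each row that is not a standard basis vector produces a further nonzero minor, by exchanging its pivot column. Different rows produce different minors, so there are at most $\det M-1$ such rows. The other rows lie in $M$ by primitivity.
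\end{proof}

\begin{definition}
A word $T$ is \emph{black} if either
\begin{enumerate}
\item[(a)] $D_T$ takes a value outside $[-4p^4,\,p^2]$, or
\item[(b)] $D_T$ is nonnegative and not identically zero.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:black}
If $T$ is black, then $d>0$ for all admissible pairs in $I_T$.
\end{proposition}

\begin{proof}
Suppose that some pair in $I_T$ has $d=0$. Identify its lattice $L$ with $\Z^\rho$, so that the characteristic vectors are those with all coordinates odd. We show that neither (a) nor (b) holds.

(a) By Lemmas \ref{lem:det} and \ref{lem:CB}, every characteristic $x$ satisfies
\[
|\pi x|^2\ge\rk M-(p^2-1),\qquad |x-\pi x|^2\ge\rk N-(p^2-1).
\]
The first inequality and \eqref{eq:D} give $D_T\le p^2$.

For the lower bound, fix $s\in S_T$. It is the state of some characteristic vector $x=(1,\dots,1)-2y$. The state depends only on the image of $y$ under the homomorphism $y\mapsto(\xi_y(u),\xi_y(w))\in(\Z/p)^2$. The image of this homomorphism is a group of order at most $p^2$, generated by the images of the standard basis vectors. So we may take $y$ to be a sum of at most $p^2-1$ standard basis vectors, with repetitions allowed. Then
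\[
|x|^2=\rho+4\sum_j y_j(y_j-1)\le\rho+4(p^2-1)(p^2-2).
\]
Subtracting the second inequality above gives $|\pi x|^2\le\rk M+4p^4$. Hence $D_T(s)\ge-4p^4$.

(b) Let $x\in\{\pm1\}^\rho$ have state $s$. By \eqref{eq:cut},
\[
0=(\rk M-|\pi x|^2)+(\rk N-|x-\pi x|^2)\le D_T(s)+F(s)\le0.
\]
Therefore $D_T(s)=\rk M-|\pi x|^2$. The mean of $|\pi x|^2$ over $\{\pm1\}^\rho$ is the trace of $\pi$, which is $\rk M$. If $D_T\ge0$, it follows that $|\pi x|^2$ is constant on $\{\pm1\}^\rho$. Then $\pi$ is a diagonal matrix, so $M$ is spanned by standard basis vectors. Now \eqref{eq:D} gives $D_T\le0$, so $D_T$ vanishes identically.
\end{proof}

\section{Proof of Theorems \ref{th:class} and \ref{th:thin}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{th:class}]
The procedure is as follows. Explore the binary tree of words, starting from the empty word and computing $D_{TX}=D_T\odot W_{T,X}$. Stop at a word $T'$ in either of two cases.
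\begin{itemize}
\item The word $T'$ is black. Record it as one of the $B_i$.
\item The word $T'$ is not black, and some proper prefix $T$ has $T\equiv T'\pmod{2p}$ and $D_T=D_{T'}$. Record $(T,T')$ as one of the pairs.
\end{itemize}
For a word that is not black, there are at most $(2p)^4(5p^5)^{p^2}$ possibilities for $(T\bmod 2p,\,D_T)$. This bounds the depth of the search, so the explored tree is finite.

Its leaves give the partition in (i). The endpoints in $(0,\infty)$ are the fractions $T\binom11$, where $T$ is an internal node. Theorem \ref{th:formula} decides which of them are seeds. Part (ii) is Proposition \ref{prop:black}, and (iii) follows from \eqref{eq:cut}.

For (iv), take an admissible pair with $d=0$ that is not a seed. By (i) and (ii), it lies in exactly one interval $I_{T_j'}$. Its image under $h_j^{-1}$ is admissible, lies in $I_{T_j}$, has $d=0$, and has a shorter word. Induction on the length of the word gives existence and uniqueness. The converse is (iii).
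\end{proof}

\begin{remark}
The proofs of Theorems \ref{th:formula} and \ref{th:class} apply to all Seifert homology spheres $\Sigma(p_1,\dots,p_k,q,r)$, with $p=p_1\cdots p_k$. The $p$-leg is replaced by $k$ legs, and the weight of the apex becomes $\sum_j\Phi((0,1),(p_j,pqr/p_j);0,\xi(v_n))$.
\end{remark}

\begin{lemma}\label{lem:forbid}
There is a word $Z$ such that $d>0$ for every admissible pair whose word contains $Z$ as a string of consecutive letters.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{BN}, $\frac12d(p,q,pq-1)$ is the number of gaps of the semigroup $\langle p,q\rangle$ that are at least $(p-1)(q-1)/2$. By the symmetry of the semigroup, this is the number of its elements below that bound, which tends to infinity with $q$. There are only finitely many different columns $W_T$. Hence there is a word $B$ such that $D_B$ takes a value greater than $p^2$.

Let $T$ be congruent to the identity modulo $2p$. Then $D_T$ is a single number, and \eqref{eq:cut} with $q_1=r_1=1$ shows that $\frac14D_T$ is the $d$-invariant of $T\binom11$. So $D_T\ge0$. Since $D_{TB}=D_T+D_B$, the word $TB$ is black.

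List the elements $\gamma_1,\dots,\gamma_k$ of $\mathrm{SL}(2,\Z/2p)$. This group is generated by $\sL$ and $\sR$ as a monoid. So we can successively choose words $Y_j$ such that $\gamma_jY_1BY_2B\cdots Y_j$ is the identity modulo $2p$. Put $Z=Y_1B\cdots Y_kB$. For every word $T$, the word $TZ$ has a black prefix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:thin}]
By symmetry we may assume $q<r$. The word of $q/r=[0;a_1,\dots,a_l]$ is $\sR^{a_1}\sL^{a_2}\cdots$ with its last letter removed. Write $\sR Z\sL=\sR^{c_1}\sL^{c_2}\cdots\sL^{c_k}$ and $\mathbf c=(c_1,\dots,c_k)$, so that $k$ is even. Cut $a_1,\dots,a_l$ into consecutive segments of length $k$ and a shorter remainder. If $d=0$, then no segment equals $\mathbf c$, by Lemma \ref{lem:forbid}.

Let $J(\mathbf a)$ be the interval of numbers whose continued fraction begins with the string $\mathbf a$. For $\mathbf b\in\Z_{>0}^k$, put $\rho_{\mathbf b}=|J(\mathbf{ab})|/|J(\mathbf a)|$. These ratios sum to $1$, and $\rho_{\mathbf b}$ is comparable to $|J(\mathbf b)|$ up to an absolute constant. So, uniformly in $\mathbf a$, we have $\rho_{\mathbf c}\ge\kappa>0$ and $\sum\rho_{\mathbf b}^{2/3}=O(1)$. Also $\rho^\theta-\rho=O((1-\theta)\rho^{2/3})$ for $0<\rho\le1$ and $\frac34\le\theta\le1$. Hence there is $\theta<1$ such that
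\[
\sum_{\mathbf b\ne\mathbf c}\rho_{\mathbf b}^\theta\le1-\kappa/2\qquad\text{for all }\mathbf a.
\]
It follows that $\sum|J(\mathbf a)|^\theta\le(1-\kappa/2)^j$, where $\mathbf a$ runs over the strings of $j$ segments different from $\mathbf c$.

For every $j$, these intervals cover the irrational limit points of the zero set in $(0,1)$. This proves the dimension bound. Moreover, $|J(a_1,\dots,a_l)|$ is comparable to $r^{-2}$, and summing over the remainder costs only a bounded factor. So $\sum r^{-2\theta}$ converges over the pairs with $d=0$, which proves the counting bound.
\end{proof}

\section{The cases $p=2$ and $p=3$}\label{s:small}

\subsection{Proof of Theorem \ref{th:two}}
Every word is uniquely a product of words $A_k$ followed by a remainder, which is empty or of the form $\sR\sL^j$ or $\sL\sR^j$. Modulo $2$, the matrix $A_k$ is the identity for odd $k$ and $\mat0110$ for even $k$. So $q$ and $r$ are both odd exactly when the remainder is empty. This justifies the expansion in the introduction.

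For $p=2$ all labels are even, and we write $\xi=2\eta$ with $\eta\in\F_2$. The label $\eta(z)$ is free if $m(z)$ is odd, and it equals $m(z)/2$ if $m(z)$ is even. Each piece is empty or a single vertex of norm $2$. A side has weight zero unless $m(z)$ and $m(z')$ are both odd. The weights of a triangle, of such a side, and of the apex are
\[
(-1)^{\eta(u)+\eta(w)+\eta(v)},\qquad(-1)^{\eta(z)+\eta(z')+(m(z)+m(z'))/2},\qquad(-1)^{\eta(v_n)+(qr+1)/2}.
\]

Let $T=(w\,|\,u)=\mat abcd$ be a product of words $A_k$. If $b,c$ are even (type I), there is only one state, and we put $\chi=0$. If $a,d$ are even (type II), we record the state as
\[
(\alpha,\beta)=\bigl(\eta(u)+d/2+1,\ \eta(w)+a/2+1\bigr)\in\F_2^2.
\]
In this case we put $\chi=1$ if $(\alpha,\beta)=0$, and $\chi=0$ otherwise. Note that
\[
(-1)^\alpha+(-1)^\beta+(-1)^{\alpha+\beta}=4\chi-1.
\]
We use primes for the data of $T'=TA_k$.

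\begin{lemma}\label{lem:two}
The maximal total weight of the triangles and sides between given states of $T$ and $T'$ is $4|\chi-\chi'|$. All pairs of states are possible, except that in type II the value $k=1$ forces $\alpha'=\alpha$, and $k=-1$ forces $\beta'=\beta$. Moreover, $W_T=4\chi$.
\end{lemma}

\begin{proof}
By symmetry let $k>0$. Put $v=u+w$ and $z_j=u+jv$. The vertices $z_0,\dots,z_{k-1}=u'$ are left, while $v$ and $z_k=w'$ are right. The triangles are $\tau_0=(u,w,v)$ and $\tau_j=(z_{j-1},v,z_j)$ for $1\le j\le k$.

Both coordinates of $v$ are odd, so $\eta(v)$ is free. The numbers $m(z_0),\dots,m(z_{k-1})$ form a progression with odd difference, so the left sides have weight zero. If $0<j<k-1$ and $m(z_j)$ is odd, then $z_{j-1}$ and $z_{j+1}$ have different forced labels. So $\tau_j$ and $\tau_{j+1}$ cancel. It remains to add the terms at the two ends. Let $P$ be the product of the coordinates of $v$, and put $\varepsilon=(-1)^{\eta(v)+(P-1)/2}$.

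At the beginning, $P=(a+b)(c+d)$.
\begin{itemize}
\item In type I, $P\equiv1+b+c\pmod4$. The only term is $\tau_0$, of weight $\varepsilon$.
\item In type II, $P\equiv a+d-1\pmod4$. The terms are $\tau_0$, the side $(w,v)$, and $\tau_1$, where $m(z_1)=a+2b$. Their weights are $-\varepsilon(-1)^{\alpha+\beta}$, $-\varepsilon(-1)^\beta$ and $-\varepsilon(-1)^\alpha$.
\end{itemize}
In both cases the sum is $\varepsilon(1-4\chi)$.

At the end, $v=w'-u'$ and $P=(a'-b')(c'-d')$.
\begin{itemize}
\item In type I, $P\equiv b'+c'-1\pmod4$. The only term is $\tau_k$, of weight $-\varepsilon$.
\item In type II, $P\equiv a'+d'+1\pmod4$. The terms are $\tau_k$, the side $(v,w')$, and $\tau_{k-1}$, where $m(z_{k-2})=2b'-a'$. Their weights are $\varepsilon(-1)^{\alpha'+\beta'}$, $\varepsilon(-1)^{\beta'}$ and $\varepsilon(-1)^{\alpha'}$.
\end{itemize}
In both cases the sum is $\varepsilon(4\chi'-1)$.

The case $k=1$ in type II needs one change. There $u'=u$ and $\alpha'=\alpha$, and the third term is absent from both lists. Those two terms would cancel, so the total is unaffected. Thus the total is always $4\varepsilon(\chi'-\chi)$, and we maximize over $\varepsilon$.

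For $W_T$, the side $(u,v)$ plays the role of $\tau_1$, and the apex has weight $-\varepsilon$. The total is $-4\varepsilon\chi$, with maximum $4\chi$.
\end{proof}

By Lemma \ref{lem:two}, $d$ is the largest possible total variation of $\chi$, starting and ending at $\chi=0$. The type changes exactly at the even terms $k_i$. So $d$ is a sum over the blocks, and each block contributes twice the largest possible number of separate visits to the state $0$.

A state may always stay unchanged. Starting from $0$, two terms allow us to leave and return, unless they are $1,-1$ or $-1,1$. In those two cases no return is possible after two terms, and one is always possible after three. Returning as early as possible is optimal, since we can always wait at $0$. Hence the largest number of visits is $1+\nu(\omega)$. \qed

\begin{remark}\label{rem:cantor}
An irrational number in $(0,1)$ has an infinite expansion $k_1,k_2,\dots$. If some term is even, the number lies in $I_T$ for a word $T$ of type II, which is an even interval in the sense of \cite{HKNS}. Otherwise it is a limit of fractions with $d=0$. By Theorem \ref{th:thin}, the complement of the even intervals in $[0,1]$ has dimension less than $1$, and hence measure zero.
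\end{remark}

\subsection{Proof of Theorem \ref{th:three}}
For $p=3$, a label is determined by its residue in $\F_3$. This residue is $0$ if $3\mid m(z)$, and it is free otherwise. Define $\psi$ on $\F_3$ by $\psi(0)=-3$ and $\psi(\pm1)=1$. In a triangle, $\xi(v)-\xi(u)-\xi(w)$ is always odd. Each nonempty piece is either one vertex of norm $3$ or two vertices of norm $2$. Evaluating the definitions, we find that $\frac32$ times the weights are
\begin{align*}
&\psi(\xi(v)-\xi(u)-\xi(w))&&\text{for a triangle},\\
&\pm\psi(\xi(z)\pm\xi(z'))&&\text{for a side with }m(z)\equiv\mp m(z')\not\equiv0\pmod3,\\
&\pm\psi(\xi(v_n))&&\text{for the apex, if }qr\equiv\mp1\pmod3.
\end{align*}
All other sides have weight zero. In particular, $F$ in \eqref{eq:cut} depends on $T$ only modulo $3$ and up to sign.

We use two elementary facts about maxima over $t\in\F_3$. First, if $t_1+t_2+t_3=0$, then
\[
\max_t\sum_{i=1}^3\psi(t-t_i)=-\psi(t_1-t_2),
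\]
because the $t_i$ are all equal or all distinct. Second, put
\[
[t_1,t_2;t_3,t_4]=\max_t\bigl(\psi(t-t_1)+\psi(t-t_2)-\psi(t-t_3)-\psi(t-t_4)\bigr).
\]
The function being maximized has mean zero. So this number is nonnegative, and it is positive unless $\{t_1,t_2\}=\{t_3,t_4\}$ as multisets.

Each row of the following table comes from its parent by one application of $D_{TX}=D_T\odot W_{T,X}$. Here $(x,y)=(\xi(u),\xi(w))$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l|l}
\text{row}&I_T&\text{parent}&\frac32D_T(x,y)&\text{outcome}\\\hline
1&(0,1)&\text{empty word}&\psi(y)&\\
2&(0,1/2)&1&-\psi(y)&\\
3&(0,1/3)&2&0&\text{repeats the empty word}\\
4&(1/3,1/2)&2&\psi(x-y)-\psi(y)&\\
5&(1/3,2/5)&4&[x,y-x;0,y]&\text{black}\\
6&(2/5,1/2)&4&-\psi(y)-\psi(x+y)&\\
7&(2/5,3/7)&6&[y-x,-y;0,-x]&\text{black}\\
8&(3/7,1/2)&6&-\psi(y)&\text{repeats row 2}\\
9&(1/2,1)&1&\psi(y)+\psi(x-y)&\\
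10&(1/2,2/3)&9&-\psi(x)&\text{repeats }\sL^2\\
11&(2/3,1)&9&\psi(y)-\psi(x+y)&\\
12&(2/3,3/4)&11&[0,y-x;-x,y]&\text{black}\\
13&(3/4,1)&11&\psi(y)&\text{repeats row 1}
\end{array}
\]
Rows 5, 7 and 12 are nonnegative and are positive at $(x,y)=(1,2)$, so they are black by test (b). The fraction $2/5$ between rows 5 and 7 gives the Poincar\'e sphere, which has $d=2$.

In rows 3, 8, 10 and 13, the matrix is congruent modulo $3$, up to sign, to that of the repeated word, and $D_T$ is the same. Here $\sL^2$ is the mirror image of row 2 under $q\leftrightarrow r$. By \eqref{eq:cut}, replacing the prefix by the repeated word preserves $d$. These replacements are the four moves of the theorem, with $q'$ and $r'$ exchanged in row 10. Each move shortens the word. The only admissible fractions in $(0,1]$ not yet covered are $1/1$ and $1/2$, and both give $S^3$. \qed

\section{Unimodular lattices realized by Brieskorn spheres}\label{s:univ}

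The existence of the following normal form goes back to Newman \cite{New}; see also \cite{DG}. We need to find it in polynomial time, so we give a full proof. We use the polynomial algorithms for the Smith and Hermite normal forms \cite{KB} and for LLL reduction \cite{LLL}. An LLL-reduced basis $f_1,\dots,f_l$ of an integral lattice of determinant $\Delta$ satisfies
\begin{equation}\label{eq:LLL}
|f_j|^2\le2^l\Delta^{1/(l-j+1)}.
\end{equation}
This follows from the defining inequalities, because $f_1,\dots,f_{j-1}$ span a lattice of determinant at least $1$.

\begin{lemma}\label{lem:newman}
Given a Gram matrix of a unimodular lattice $\Lambda$ of rank $n\ge2$, one can compute in polynomial time a basis $b_1,\dots,b_n$ such that
\[
b_i\cdot b_{i+1}=-1\ \ (i\le n-2),\qquad b_{n-1}\cdot b_n\le0,\qquad b_i\cdot b_j=0\ \ (|i-j|>1).
\]
\end{lemma}

\begin{proof}
Call $b_1,\dots,b_k$ a \emph{string} if these vectors are a basis of a primitive sublattice, consecutive products are $-1$, and all other products of distinct vectors are zero. Let $K$ be the orthogonal complement of a string, $m=n-k$ its rank, and $\pi\colon\Lambda\to K^*$ the projection. The map $\pi$ is onto, and its kernel is spanned by the string. The group $K^*/K$ is isomorphic to the discriminant group of the string, so it is cyclic.

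A \emph{continuation} is a nonzero $c\in\Lambda$ with $c\cdot b_k=-1$ and $c\cdot b_i=0$ for $i<k$. For $k=0$ any nonzero vector qualifies. Continuations exist because $\Lambda$ is unimodular. A continuation extends the string exactly when $\pi c$ is primitive in $K^*$.

\smallskip\noindent\textbf{Step 1: extending a string when $m\ge2$.}
Choose a basis $\varphi_1,\dots,\varphi_m$ of $K^*$ with $\varphi_2\in K$. This is possible because $K^*/K$ is cyclic. Add a multiple of $\varphi_2$ to a continuation $c$ so that the $\varphi_2$-coefficient of $\pi c$ becomes $1$. Then $c$ extends the string. This step takes polynomial time, but it may multiply the bit size, so we will use it only a bounded number of times.

\smallskip\noindent\textbf{Step 2: extending a string economically when $m\ge12$.}
Suppose a continuation $c$ is given, and put $\beta=\log_2(|c|^2\det K)$. The lattice $K\cap c^\perp$ has determinant at most $2^\beta$. Let $a$ be the first vector of an LLL-reduced basis of it. The lattice $K\cap c^\perp\cap a^\perp$ has rank at least $m-2$ and determinant at most $2^\beta|a|^2$. Let $H$ be spanned by the first $\lceil2m/3\rceil$ vectors of an LLL-reduced basis of this lattice. By \eqref{eq:LLL}, these vectors and $a$ have norms $2^{O(n+\beta/m)}$.

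Since $K^*/K$ is cyclic, the form on $K$ modulo any prime has a radical of dimension at most $1$. So its totally isotropic subspaces have dimension at most $(m+1)/2$. The sublattice $H$ is primitive in $K$ and has larger rank. Hence the entries of its Gram matrix have no common prime factor.

The Smith normal form now gives $x,y\in H$ with $x\cdot y=-1$. Reduce their coefficients modulo $|a|^2$, and put
\[
b_{k+1}=c+a+x,\qquad c'=y-\frac{1+x\cdot y}{|a|^2}\,a\in K.
\]
Then $b_{k+1}$ is a continuation and $b_{k+1}\cdot c'=-1$. So $\pi b_{k+1}$ is primitive, and we have a longer string with continuation $c'$.

The vectors $a,x,c'$ have norms $2^{O(n+\beta/m)}$. The new complement has determinant at most $(|c|^2+|a|^2+|x|^2)\det K$. So the new value of $\beta$ is at most $(1+C/m)\beta+Cn$, for an absolute constant $C$. Since $\prod_{m\le n}(1+C/m)=O(n^C)$, all values of $\beta$, and hence all bit sizes, remain polynomially bounded.

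\smallskip\noindent\textbf{Step 3: completing the basis.}
Start from the empty string, with $c$ a basis vector. Apply Step 2 while $m\ge12$, and then Step 1 until $m=1$. Complete the string to a basis by a vector $b_n$. For $i=1,\dots,n-2$ in turn, add a multiple of $b_{i+1}$ to $b_n$ to make it orthogonal to $b_i$. Finally change the sign of $b_n$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
(i) We may assume $n\ge2$. Take the basis of Lemma \ref{lem:newman} and put $p=-b_{n-1}\cdot b_n$. If $p\le1$, then $\Lambda$ is given by one or two unimodular linear graphs. These blow down completely, so $\Lambda\cong\Z^n$, and $\Sigma(2,3,7)$ will do.

Let $p\ge2$. Let $\Gamma_0$ consist of a central vertex $E_0$ of norm $1$ and one leg of $p-1$ vertices of norm $2$. Its lattice is $\Z^p$. The dual vector $E_0^*\in\Z^p$ has norm $p$, and so its $E_0$-coefficient is $p$.

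Attach two further legs to $E_0$. The first is $F_{n-1},F_{n-2},\dots,F_1$, and the second is the single vertex $F_n$. Give them the norms $|F_i|^2=|b_i|^2$ for $i\le n-2$, and $|F_i|^2=|b_i|^2+p$ for $i=n-1,n$. In the resulting lattice, the orthogonal complement of $\Z^p$ has the basis
\[
F_1,\ \dots,\ F_{n-2},\ F_{n-1}+E_0^*,\ F_n+E_0^*.
\]
Since $F_{n-1}\cdot E_0^*=F_n\cdot E_0^*=-p$, this basis has the same Gram matrix as $b_1,\dots,b_n$.

So our three-legged graph has lattice $\Z^p\oplus\Lambda$, which is positive definite and unimodular. It is therefore a plumbing graph, possibly not minimal, of $\Sigma(p,q,r)$, where $q$ and $r$ are the determinants of the two new legs.

(ii) We use the standard gluing of root lattices along a code \cite[Ch.~4]{CS}. Let $G$ have $k$ edges. Let $\mathcal C\subset\F_2^k$ be the space of indicator vectors of cuts, and $\mathcal C^\perp$ its dual code. Let $D_8\subset\Z^8$ be the sublattice with even coordinate sum, and put $\mathbf s=(\frac12,\dots,\frac12)$ and $\mathbf v=(1,0,\dots,0)$. Define $\Lambda\subset\R^{8k}$ as the union of the cosets
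\[
\bigoplus_{j=1}^k(\alpha_j\mathbf s+\beta_j\mathbf v+D_8),\qquad\alpha\in\mathcal C,\quad\beta\in\mathcal C^\perp.
\]
We have $|\mathbf s|^2=2$, $|\mathbf v|^2=1$ and $\mathbf s\cdot\mathbf v=\frac12$, so $\Lambda$ is an integral lattice. It contains $D_8^k$ with index $2^k$, so it is unimodular.

On the coset $(\alpha,\beta)$, both the norm and the coordinate sum are congruent to $\sum\beta_j$ modulo $2$. Hence the characteristic vectors are $2\bigl((\mathbf s,\dots,\mathbf s)+y\bigr)$ with $y\in\Lambda$. Over $y$ in the coset $(\alpha,\beta)$, the least norm of the $j$-th component is $8$ if $\alpha_j=0$, and $4\beta_j$ if $\alpha_j=1$. So we should take $\beta=0$, and the least characteristic norm is $8(k-\operatorname{maxcut}(G))$. Thus $d(\Lambda)=2\operatorname{maxcut}(G)$. Now apply (i) and the NP-hardness of the maximum cut problem \cite{GJS}.
\end{proof}

\section{Examples}\label{s:ex}

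\begin{example}
We have $\binom{2n+3}{4n+5}=A_2A_1^n\binom11$. There is one block, consisting of $n$ ones. Theorem \ref{th:two} gives $d(2,2n+3,4n+5)=2+2\lfloor n/2\rfloor$, in agreement with \cite{BN}. Similarly, $\binom{13}{23}=A_2A_1A_{-1}\binom11$ and $\binom{27}{49}=A_2A_1A_3\binom11$. Hence $d(2,13,23)=2$ and $d(2,27,49)=4$.
\end{example}

\begin{example}
The moves of Theorem \ref{th:three} give $(7,16)\mapsto(1,4)\mapsto(1,1)$, so $d(3,7,16)=0$. On the other hand $5/13\in(\frac13,\frac37)$, so $d(3,5,13)>0$. This is the example in \cite{IM} of a sphere with central decoration $-1$ whose lattice is not diagonal.
\end{example}

\begin{example}
Take a string $b_1,\dots,b_7$ of vectors of norm $2$, and add $b_8$ with $|b_8|^2=8$ and $b_7\cdot b_8=-3$. The Gram matrix is even and has determinant $8\cdot8-9\cdot7=1$, so it represents $E_8$. The construction in Theorem \ref{th:univ} returns $\Sigma(3,29,11)$, with lattice $\Z^3\oplus E_8$ and $d=2$. As Theorem \ref{th:three} requires, $11/29$ lies in a black interval.
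\end{example}

\end{document}
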